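# Stability of the spectral Crank–Nicolson scheme for weakly hyperbolic systems up to the optimal Gevrey index

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colombini, Nishitani and Rauch proved that the spectral Crank–Nicolson scheme is stable for $\theta$-regular weakly hyperbolic systems at the Gevrey index $(2+6\theta)/(1+6\theta)$. We prove stability up to and including $(\theta+2)/(\theta+1)$. If the coefficients are $C^{1,1}$ in time and the characteristics have multiplicity at most $r\ge2$, we reach Bronshtein's index $r/(r-1)$. Both indices are optimal. We also relax the time-step restriction and improve the error bound from $O(k+h)$ to $O(k^2+e^{-ch^{-1/s}})$ for the midpoint form of the scheme.

## 1. Introduction

### 1.1 The scheme

Consider the $m\times m$ system
$$
\partial_tu=G(t)u+f,\qquad u(0)=g,\qquad G(t)=\sum_{j=1}^dA_j(t,x)\partial_{x_j}+B(t,x),\tag{1.1}
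$$
where $A(t,x,\xi)=\sum A_j(t,x)\xi_j$ has real eigenvalues for $\xi\in\mathbb R^d$. For a Gevrey index $s>1$ put $\rho=1/s$, and let $X_{\tau,\sigma}$ be the space with norm
$$
\|v\|_{\tau,\sigma}=\|\langle D\rangle^\sigma e^{\tau\langle D\rangle^\rho}v\|_{L^2}.
$$

Fix $\chi\in C_c^\infty(\mathbb R^d)$ with $0\le\chi\le1$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Set $\chi_\lambda=\chi(D/\lambda)$ and $G_\lambda=\chi_\lambda G\chi_\lambda$. Write $t_n=nk$, $t_n'=t_n+\vartheta k$ with $\vartheta\in\{0,\frac12\}$, and $\bar u^n=(u^n+u^{n+1})/2$. The scheme is
$$
\frac{u^{n+1}-u^n}{k}=G_\lambda(t_n')\bar u^n+f^n,\qquad\lambda=1/h.\tag{1.2}
$$
The case $\vartheta=0$ is the scheme of [CNR2].

Let $U^\lambda_{n,j}$ be the propagator of the homogeneous scheme from step $j$ to step $n$. Since $(I-\frac k2G_\lambda(t_j'))^{-1}=\frac12(I+U^\lambda_{j+1,j})$,
$$
u^n=U^\lambda_{n,0}u^0+\frac k2\sum_{j<n}(U^\lambda_{n,j}+U^\lambda_{n,j+1})f^j.\tag{1.3}
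$$

### 1.2 Previous results

For coefficients smooth enough in time and characteristics of multiplicity at most $r$, problem (1.1) is well posed up to the index $r/(r-1)$, by Bronshtein's theorem [B]. For $\kappa$-Hölder coefficients, the range $s<1+\kappa/r$ is due to Colombini–Jannelli–Spagnolo [CJS] and Ohya–Tarama [OT] for scalar equations, and to Kajitani–Yuzawa [KY] for systems.

Colombini, Nishitani and Rauch [CNR1] introduced $\theta$-regular systems, where $\theta+1$ measures block size rather than multiplicity. For coefficients Lipschitz in time they proved well-posedness up to
$$
\max\Big\{\frac{2+6\theta}{1+6\theta},\frac{3+4\theta}{2+4\theta}\Big\}.
$$

Less is known for time-stepping schemes. Colombini and Rauch [CR] treated $u_{tt}=a(t)u_{xx}$. For general systems the best result I know is [CNR2]. It proves stability of (1.2) at $s=(2+6\theta)/(1+6\theta)$, for short times and $k\le ch$, with error $O(k+h)$ in a weighted norm.

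### 1.3 Results

For $0<\kappa\le1$, let $\mathrm{Lip}^\kappa$ be the space of bounded $\kappa$-Hölder functions. For $1<\kappa\le2$, it consists of the bounded functions with derivative in $\mathrm{Lip}^{\kappa-1}$. We assume
$$
\sup_x\|\partial_x^\alpha A_j(\cdot,x)\|_{\mathrm{Lip}^\kappa(\mathbb R)}+\sup_{t,x}|\partial_x^\alpha B|\le CR^{|\alpha|}|\alpha|!^s\quad\text{for all }\alpha,\tag{R}
$$
and one of the following conditions, with $r$ an integer and constants uniform in $(t,x,\xi)$.

**(a)** $r\ge1$, $0<\kappa\le1$, and
$$
|e^{iA(t,x,\xi)}|\le C(1+|\xi|)^{r-1}.\tag{1.4}
$$

**(b)** $2\le r\le m$, $1<\kappa\le r/(r-1)$, and the eigenvalues $e_1\le\dots\le e_m$ of $A(t,x,\xi)$ satisfy
$$
e_{j+r}-e_j\ge c|\xi|\qquad(1\le j\le m-r).\tag{1.5}
$$

Condition (1.5) says that the multiplicities are uniformly at most $r$. It is vacuous for $r=m$, and it implies (1.4) by Lemma 1. Bounds that are only locally uniform in $t$ also suffice: compose the coefficients with a function in $C_c^\infty(\mathbb R)$ that equals $t$ on the interval of interest.

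Put
$$
s_*=1+\frac\kappa r,\qquad r'=\begin{cases}r-1&\text{in case (a)},\\ r&\text{in case (b)},\end{cases}\qquad \nu=r'(1-\rho).
$$

**Theorem 1 (stability).** Let $1<s\le s_*$. There are $\tau_0,a_0>0$ with the following property. Let $0<\tau\le\tau_0$ and $\sigma\in\mathbb R$. Put $a=a_0$ if $s=s_*$, and $a=a_0\tau$ if $s<s_*$. Then there are $h_0,C>0$ such that for
$$
h\le h_0,\qquad ak\le h^{1/s},\tag{1.6}
$$
the scheme (1.2) is uniquely solvable, and
$$
\|U^{1/h}_{n,j}v\|_{\tau'-a(t_n-t_j),\,\sigma}\le C\|v\|_{\tau',\,\sigma+\nu}\qquad\text{whenever }0\le a(t_n-t_j)\le\tau'\le\tau.\tag{1.7}
$$

**Theorem 2 (convergence).** In addition, let $0<\ell\le2$, and suppose that the bound (R) holds for the $\mathrm{Lip}^\ell$ norms of both $A_j$ and $B$. If $\ell>1$, take $\vartheta=\frac12$. Let $T>0$ be arbitrary if $s<s_*$, and let $T\le\tau/(16a_0)$ if $s=s_*$.

For $g\in X_{\tau,0}$ and $f\in\mathrm{Lip}^\ell([0,T];X_{\tau,0})$, problem (1.1) has a unique solution in $\bigcup_{\tau'>0}C([0,T];X_{\tau',0})$. There are $\tau_2,c,C,h_0>0$ such that, under (1.6), the solution of (1.2) with $u^0=\chi_{1/h}g$ and $f^n=\chi_{1/h}f(t_n')$ satisfies
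$$
\max_{t_n\le T}\|u(t_n)-u^n\|_{\tau_2,0}\le C\big(k^\ell+e^{-ch^{-1/s}}\big).
$$

**Theorem 3 (optimality).** Call the scheme *$s$-unstable* if there are no $T,\tau,C>0$ and $\sigma\in\mathbb R$ for which $\max_{t_n\le T}\|U^{1/h}_{n,0}v\|_{0,\sigma}\le C\|v\|_{\tau,0}$ holds for all $v$ along some sequence $(h,k)\to(0,0)$.

1. For every $(r,\kappa)$ allowed in (a) or (b), some system satisfying the hypotheses makes the scheme $s$-unstable for all $s>s_*$.
2. For $r\ge2$, some weakly hyperbolic $r\times r$ system with constant coefficients makes it $s$-unstable for all $s>r/(r-1)$. For this system the implicit step is not invertible when $k\ge2h^{(r-1)/r}$.
3. In case (a), the loss $\nu$ cannot be reduced in general.

In particular, the exponent in (1.6) is optimal at Bronshtein's index.

### 1.4 What is new

Hypothesis 2.1 of [CNR2], taken at $y=\eta=0$, gives (1.4) with $r=\theta+1$. So case (a) with $\kappa=1$ covers every system treated there. The indices compare as follows.

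| $\theta=r-1$ | [CNR2] | Theorem 1, Lipschitz in $t$ | Theorem 1, (1.5) and $C^{1,1}$ in $t$ |
|---|---|---|---|
| 1 | 8/7 | 3/2 | 2 |
| 2 | 14/13 | 4/3 | 3/2 |
| 3 | 20/19 | 5/4 | 4/3 |

For $\theta=0$ both papers give the index $2$. For every $\theta$, the derivative loss drops from $2\nu$ to $\nu$, the restriction $k\lesssim h$ becomes $k\lesssim h^{1/s}$, and the time interval is arbitrary when $s<s_*$. For $\theta\ge1$, Theorem 2 also improves the well-posedness range of [CNR1].

The square-summed estimate in [CNR2, Theorem 2.4] follows from Theorem 1. Indeed, (1.7) gives
$$
\|(U^{1/h}_{n,j}+U^{1/h}_{n,j+1})f^j\|_{\tau-2at_n,-\nu}\le C(t_n-t_j)^{-\nu/\rho}\|f^j\|_{\tau-2at_j,-\nu}.
$$
At their index $2\nu<\rho$, so one can apply Cauchy–Schwarz in (1.3).

The proof uses no symmetrizer. As in [CNR1], we evaluate Taylor polynomials of the symbol at complex points. A subharmonicity argument then shows that each derivative of the resolvent in $x$ or $\xi$ costs only one power of the small parameter (§3). This gives an $L^2$ bound for a single cutoff $\lambda$ (§4). Comparing the schemes with cutoffs $\lambda$ and $2\lambda$ yields the Gevrey estimate (§5).

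## 2. Preliminaries

Put $q=1+r/\kappa$. Then $q\ge\max(r,2)$, and $q\ge r+1$ in case (a). The condition $s\le s_*$ is equivalent to $q(1-\rho)\le1$, so $\nu\le1$. Unlabelled norms $\|\cdot\|$ are $L^2$ norms or operator norms on $L^2$. The spectrum of a function is the support of its Fourier transform.

**Lemma 1.** Condition (1.5) implies (1.4). It also implies that, for $0<\varepsilon\le1$, real $|\beta|\le2$, $|\operatorname{Im}\zeta|\ge\varepsilon$ and $\omega=|\zeta|+|\beta|$,
$$
|\det(\zeta-A(t,x,\beta))|\ge c\,\varepsilon^{r-1}(|\operatorname{Im}\zeta|+\varepsilon\omega)\,\omega^{m-1}.\tag{2.1}
$$

*Proof.* For any $\zeta\in\mathbb C$, at most $r$ eigenvalues are at distance less than $c|\beta|/2$ from $\zeta$. The others are at distance at least $c'\omega$. Hence
$$
|\det(\zeta-A)|\ge c\operatorname{dist}(\zeta,\operatorname{spec}A)^r\omega^{m-r}.
$$
This gives (2.1) for bounded $\omega$. For large $\omega$ use $|\det(\zeta-A)|\ge c\omega^m$.

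For (1.4), take $|\beta|=1$ and $\sigma\in\mathbb R$. Integrate $e^{i\sigma\zeta}(\zeta-A)^{-1}$ over the boundary of the $(1+|\sigma|)^{-1}$-neighbourhood of $\operatorname{spec}A$, and use Cramer's rule. ∎

**Lemma 2.** There is $c_0\in(0,1]$ with the following property. Suppose $\|\partial^\alpha F\|_\infty\le R^{|\alpha|}|\alpha|!^s$ for all $\alpha$, and put $F^\lambda=\chi_\lambda F$. Then, uniformly in $F$ and $\lambda\ge1$:

1. $\|F-F^{\lambda/5}\|_\infty\le Ce^{-c_0\lambda^\rho}$.
2. $|\partial^\alpha F^{5\lambda}(x-iy)|\le C_\alpha$ for $|y|\le c_0\lambda^{\rho-1}$.
3. Multiplication by $F$ is bounded on $X_{\tau,\sigma}$ for $0\le\tau\le c_0$.

*Proof.* The function $F_\mu=F^{2\mu}-F^\mu$ has spectrum in $\mu\le|\xi|\le4\mu$. Applying the reverse Bernstein inequality $N$ times gives $\|F_\mu\|_\infty\le C(C/\mu)^NN!^s$. Optimizing in $N$ gives $\|F_\mu\|_\infty\le Ce^{-c\mu^\rho}$. Dyadic summation proves (1).

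Bernstein's inequalities give $|\partial^\alpha F_\mu(x-iy)|\le C_\alpha\mu^{|\alpha|}e^{4\mu|y|-c\mu^\rho}$. For $\mu\le5\lambda$ we have $\mu|y|\le5c_0\mu^\rho$. Summation proves (2) if $c_0$ is small.

For (3), cut frequency space into cubes of side $\mu\ge1$. Multiplication by $F_\mu$ couples each cube to a bounded number of neighbours. Over these, the weight of $X_{\tau,\sigma}$ varies by a factor at most $C\mu^{|\sigma|}e^{C_d\tau\mu^\rho}$. The resulting operator norms are summable over dyadic $\mu$ if $c_0$ is small. The remaining term $F^1$ is treated with unit cubes. ∎

The next lemma is a form of the Combes–Thomas argument [CT].

**Lemma 3.** Suppose $\|e^{y\cdot D}Ue^{-y\cdot D}\|\le K$ for all real $|y|\le L$. If $\phi$ is real with Lipschitz constant at most $L/2$, then $\|e^{\phi(D)}Ue^{-\phi(D)}\|\le C_dK$.

*Proof.* For $n\in\mathbb Z^d$, let $\Pi_n$ project onto the frequency cube of side $1/L$ centred at $n/L$. Choosing $y$ of length $L$ in the direction of $n-n'$ gives $\|\Pi_nU\Pi_{n'}\|\le C_dKe^{-|n-n'|}$. After conjugation by $e^{\phi(D)}$, this block has norm at most $C_dKe^{-|n-n'|/2}$. Apply Young's inequality on $\mathbb Z^d$. ∎

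## 3. Resolvent estimates for the symbol

Let $0<\varepsilon\le\frac12$, $\delta=\varepsilon^{r/\kappa}\le\varepsilon$, and $y\in\mathbb R^d$ with $|y|\le\varepsilon$. Let $\varphi_\delta$ be an even mollifier in $t$ at scale $\delta$. Define
$$
\tilde A_j=\varphi_\delta*_t\sum_{|\alpha|<2r}\frac{(-iy)^\alpha}{\alpha!}\partial_x^\alpha A_j,\qquad \tilde A(t,x,\beta)=\sum_j\beta_j\tilde A_j(t,x).
$$
By (R),
$$
|(\delta\partial_t)^l(\varepsilon\partial_x)^\alpha\tilde A_j|\le C_{l\alpha}\,\delta^{\min(l,\kappa)}\varepsilon^{|\alpha|}.\tag{3.1}
$$
In this section $\mathcal D$ denotes any product, possibly empty, of the operators $\delta\partial_t$, $\varepsilon\partial_{x_j}$, $\varepsilon\partial_{\beta_j}$. Constants may depend on the order of differentiation, but not on $\varepsilon$ or $y$.

**Proposition 4.** There is $C_1$ such that, for real $t,x$, real $|\beta|\le2$ and $\operatorname{Im}\zeta\le-C_1\varepsilon$, and with $p=\det(\zeta-\tilde A)$,
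$$
|\partial_\zeta^l\mathcal D(\zeta-\tilde A)^{-1}|\le C\varepsilon^{1-r}|\operatorname{Im}\zeta|^{-1-l},\tag{3.2}
$$
$$
|\partial_\zeta^l\mathcal Dp|\le C|\operatorname{Im}\zeta|^{-l}|p|,\qquad |p|\ge c|\det(\zeta-A(t,x,\beta))|.\tag{3.3}
$$

*Proof.* Fix a real base point $(t_0,x_0,\beta_0)$. For $W=(t,x,\beta)$ define
$$
\mathcal T_j(t,x)=\sum_{0\le l<\kappa}\ \sum_{|\alpha|<2r}\partial_t^l\partial_x^\alpha A_j(t_0,x_0)\frac{t^lx^\alpha}{\alpha!},\qquad \mathcal T(W)=\sum_j(\beta_{0j}+\beta_j)\mathcal T_j(t,x).
$$
For real $W$ in a bounded set,
$$
|\mathcal T(W)-A(t_0+t,x_0+x,\beta_0+\beta)|\le C(|t|^\kappa+|x|^{2r}).\tag{3.4}
$$
Let $\Omega$ be the complex domain $|t|<2\delta$, $|x|<2\varepsilon$, $|\beta|<2\varepsilon$. We first prove
$$
|(\zeta-\mathcal T(W))^{-1}|\le C\varepsilon^{1-r}|\operatorname{Im}\zeta|^{-1}\qquad(W\in\Omega,\ |\operatorname{Im}\zeta|\ge C\varepsilon).\tag{3.5}
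$$

*Step 1: proof of (3.5) unless $\kappa=r=2$.* Suppose $|e^{i\sigma F}|\le C(1+|\sigma|)^{r-1}$ for real $\sigma$, and $|E|\le C$. With $\eta=\min(1,\varepsilon+|E|^{1/r})$ we have $|e^{i\sigma F}|\le C\eta^{1-r}e^{\eta|\sigma|}$ and $|E|\le C\eta^r$. Duhamel's formula and Gronwall's lemma give
$$
|e^{i\sigma(F+E)}|\le C'\varepsilon^{1-r}\exp\big(C(\varepsilon+|E|^{1/r})|\sigma|\big).\tag{3.6}
$$

Let $W=W'+iW''\in\Omega$ with $W',W''$ real. If $\kappa\le1$, then $\mathcal T$ does not depend on $t$. In that case take the $t$-component of $W$ to be zero and put $\alpha_0=0$. Otherwise put $\alpha_0=\kappa/r<1$. The function
$$
\psi(z)=\log|e^{i\sigma\mathcal T(W'+zW'')}|-\log(C'\varepsilon^{1-r})
$$
is subharmonic. On the half-disc $|z|\le1/\varepsilon$, $\operatorname{Im}z\ge0$, the matrix $\mathcal T(W'+zW'')$ is bounded, so $\psi\le C|\sigma|$. On the diameter, (1.4), (3.4) and (3.6) give
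$$
\psi(z)\le C|\sigma|(\varepsilon+\varepsilon|z|^{\alpha_0}+\varepsilon^2z^2).
$$
Compare $\psi$ with the harmonic function
$$
\Psi(z)=\varepsilon+\varepsilon\operatorname{Re}\big((-iz)^{\alpha_0}\big)+\varepsilon^2\operatorname{Re}(z^2)+2\varepsilon\operatorname{Im}z.
$$
On the diameter, $\Psi=\varepsilon+\varepsilon\cos(\pi\alpha_0/2)|z|^{\alpha_0}+\varepsilon^2z^2$. On the arc $z=e^{i\phi}/\varepsilon$, we have $\Psi\ge\cos2\phi+2\sin\phi\ge1$. The maximum principle gives $\psi(i)\le C|\sigma|\Psi(i)\le4C\varepsilon|\sigma|$. That is,
$$
|e^{i\sigma\mathcal T(W)}|\le C\varepsilon^{1-r}e^{C\varepsilon|\sigma|}.
$$
The Laplace transform yields (3.5).

*Step 2: proof of (3.5) when $\kappa=r=2$.* Here (1.5) holds and $\delta=\varepsilon$. We use the argument behind Glaeser's inequality.

Suppose first that $|\beta_0|=1$. The eigenvalues of $\mathcal T(0)$ split into uniformly separated groups of size one or two. By contour integration, the sum of the eigenvalues in a group, and the squared difference within a pair, are bounded holomorphic functions of the matrix. This holds on a ball of fixed radius about $\mathcal T(0)$.

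Let $\Delta(W)$ be such a squared difference for $\mathcal T(W)$. By (3.4), for small real $W$ it lies within $C|W|^2$ of $[0,\infty)$. Hence $\nabla\Delta(0)$ is real and
$$
\Delta(0)+\nabla\Delta(0)\cdot W+C|W|^2\ge0.
$$
Since $\Delta(0)\le C$, this implies $|\nabla\Delta(0)|\le C\sqrt{\Delta(0)}$. For small complex $W$ it follows that
$$
|\Delta(W)-\Delta(0)|\le C\big(\sqrt{\Delta(0)}\,|W|+|W|^2\big).
$$
Taking the square root with nonnegative real part, we get $|\sqrt{\Delta(W)}-\sqrt{\Delta(0)}|\le C|W|$. So the eigenvalues of $\mathcal T(W)$ can be matched with those of $\mathcal T(0)$ within $C|W|$.

For general $|\beta_0|\le2$ and $W\in\Omega$, they can be matched within $C\varepsilon$. If $|\beta_0|/\varepsilon$ is large, this follows by applying the preceding result to $\mathcal T/|\beta_0|$ with increment $(t,x,\beta/|\beta_0|)$. Otherwise both matrices are $O(\varepsilon)$.

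Thus $|\det(\zeta-\mathcal T(W))|\ge2^{-m}|\det(\zeta-\mathcal T(0))|$ for $|\operatorname{Im}\zeta|\ge2C\varepsilon$. The adjugate is $O((|\zeta|+|\beta_0|)^{m-1})$, so (2.1) gives (3.5).

*Step 3: derivatives for $\mathcal T$.* Fix $\zeta_0$ with $\operatorname{Im}\zeta_0\le-C_1\varepsilon$, where $C_1$ is large. Work on the domain $|\zeta-\zeta_0|<|\operatorname{Im}\zeta_0|/2$, $W\in\Omega$. Cauchy's inequalities and (3.5) give (3.2), with $\mathcal T$ in place of $\tilde A$, at $\zeta=\zeta_0$ and $W=(0,-iy,0)$.

On this domain, (3.5) shows that all eigenvalues of $\zeta-\mathcal T(W)$ lie in the lower half-plane. So $\Phi=\operatorname{tr}\log(\zeta-\mathcal T(W))$ is holomorphic, with $|\operatorname{Im}\Phi|\le m\pi$. Apply the Borel–Carathéodory inequality on complex lines through the centre $(\zeta_0,0)$. It shows that $\Phi-\Phi(\zeta_0,0)$ is uniformly bounded on the domain shrunk by the factor $3/4$. Since $e^\Phi=\det(\zeta-\mathcal T)$, Cauchy's inequalities give (3.3) for $\mathcal T$ at the same point.

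*Step 4: passage to $\tilde A$.* Put
$$
E(W)=\tilde A(t_0+t,x_0+x,\beta_0+\beta)-\mathcal T(t,x-iy,\beta).
$$
The linear operation $A_j\mapsto\tilde A_j$ sends $\mathcal T_j(t,x)$ exactly to $\mathcal T_j(t,x-iy)$. The remainder $\mathcal R_j=A_j(t_0+\cdot,x_0+\cdot)-\mathcal T_j$ satisfies
$$
|(\varepsilon\partial_x)^\alpha\mathcal R_j(t,0)|\le C_\alpha(\delta^\kappa+\varepsilon^{2r})\qquad(|t|\le\delta).
$$
Letting time derivatives fall on the mollifier, we obtain $|\mathcal DE(0)|\le C\varepsilon^r$.

Now write $\zeta-\tilde A=(\zeta-\mathcal T)\big(I-(\zeta-\mathcal T)^{-1}E\big)$, with $\mathcal T$ evaluated at $(t,x-iy,\beta)$. At $W=0$,
$$
\big|\partial_\zeta^l\mathcal D\big((\zeta-\mathcal T)^{-1}E\big)\big|\le C\varepsilon|\operatorname{Im}\zeta|^{-1-l}.
$$
Enlarge $C_1$ so that $|(\zeta-\mathcal T)^{-1}E|\le\frac12$ there. Step 3 and Leibniz' rule give (3.2) and (3.3). ∎

## 4. The estimate for a single cutoff

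**Proposition 5.** There are $M\ge1$ and $C$ with the following property. Suppose
$$
0<\varepsilon\le\tfrac12,\qquad\lambda\varepsilon^q\ge M,\qquad k\gamma\le1,\quad\text{where }\gamma=M\varepsilon\lambda.
$$
Then every $I-\frac k2G_\lambda(t_n')$ is invertible, and for $|y|\le\min(\varepsilon,c_0\lambda^{\rho-1})$ and $n\ge j$,
$$
\|e^{y\cdot D}U^\lambda_{n,j}e^{-y\cdot D}\|\le C\varepsilon^{-r'}e^{\gamma(t_n-t_j)}.\tag{4.1}
$$

Only frequencies $|\xi|\le2\lambda$ enter $G_\lambda$, so the conjugation can be carried out with a bounded invertible multiplier. By translation in time we may take $j=0$. Throughout the proof, constants are independent of $M$, which is chosen last.

### 4.1 Reduction

Let $P^n=e^{y\cdot D}G_\lambda(t_n')e^{-y\cdot D}$. Replacing each coefficient $F$ by $F^{5\lambda}$ does not change $G_\lambda$. Therefore
$$
P^n=\chi_\lambda\Big(\sum_jA_j^{5\lambda}(t_n',x-iy)\partial_{x_j}+B^{5\lambda}(t_n',x-iy)\Big)\chi_\lambda.
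$$
Put
$$
b_j(\xi)=\chi(\xi/\lambda)^2\xi_j/\lambda,\qquad H(t,x,\xi)=\sum_jb_j(\xi)\tilde A_j(t,x),\qquad\mathcal H(t)=\sum_jb_j(D)\circ\tilde A_j(t,\cdot).
$$
Lemma 2(2) and Taylor's formula give
$$
|A_j^{5\lambda}(t,x-iy)-\tilde A_j(t,x)|\le C(\varepsilon^{2r}+\lambda^{-1}+\delta^\kappa).
$$
For $\psi\in C_c^\infty$, the kernel of the commutator gives
$$
\|[\psi(D/\lambda),F]\|\le C_\psi\lambda^{-1}\|\nabla F\|_\infty.\tag{4.2}
$$
Since $\lambda^{-1}\le\varepsilon^r$, we conclude that
$$
P^n=i\lambda(\mathcal H(t_n')+Q^n),\qquad\|Q^n\|\le C\varepsilon^r.\tag{4.3}
$$
We must solve and estimate $u^{n+1}-u^n=kP^n\bar u^n$.

All estimates below remain uniform when the $b_j$ ($1\le j\le d$) and the $Q^n$ are multiplied by a common number in $[0,1]$. We use this homotopy in the method of continuity.

Set $\mu=k\lambda$, $R_0=1+k\gamma/2$, $R_1=1+k\gamma$, and
$$
\zeta(z)=\frac2{i\mu}\,\frac{z-1}{z+1}.
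$$
For $|z|\ge R_0$,
$$
-\operatorname{Im}\zeta(z)=\frac2\mu\,\frac{|z|^2-1}{|z+1|^2}\ge\frac25M\varepsilon.\tag{4.4}
$$
Thus Proposition 4 applies at $\zeta(z)$ when $M$ is large.

### 4.2 A composition lemma

We use either the variables $X=x$, $\Xi=\xi$, or $X=(t,x)$, $\Xi=(\xi_0,\xi)$. Give $X_j$ the scale $l_j=\delta$ if $X_j=t$, and $l_j=\varepsilon$ otherwise. Then $l_j\varepsilon\lambda\ge M$. Put $|X|_*=\sum|X_j|/l_j$.

A *scaled derivative* is a product, possibly empty, of the operators $l_j\partial_{X_j}$ and $\varepsilon\lambda\partial_{\Xi_j}$. We write $\mathsf a=\mathcal O(K)$ if each scaled derivative of $\mathsf a$ is bounded by a constant times $K$. Let $\operatorname{Op}$ and $\operatorname{Op}'$ be the left and right quantizations, so that $\mathcal H=\operatorname{Op}'(H)$.

**Lemma 6.** Let $K$ be a constant. If $\mathsf a=\mathcal O(K)$, then $\|\operatorname{Op}(\mathsf a)\|\le CK$. Suppose instead that $\mathsf a,\mathsf b\in C_b^\infty$ satisfy, for all $j$ and all scaled derivatives $\mathcal D,\mathcal D'$,
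$$
|\mathcal D\mathsf a(X,\Xi)|\,|\mathcal D'l_j\partial_{X_j}\mathsf b(X',\Xi)|\le C_{\mathcal D,\mathcal D'}K(1+|X-X'|_*)^r.
$$
Then
$$
\|\operatorname{Op}(\mathsf a)\operatorname{Op}'(\mathsf b)-\operatorname{Op}(\mathsf{ab})\|\le CK\max_j(l_j\varepsilon\lambda)^{-1}.
$$

*Proof.* Pass to the variables $X_j/l_j$ and $l_j\Xi_j$. Derivatives in the new variables are controlled by scaled derivatives, and each derivative in $\Xi_j$ gains the factor $(l_j\varepsilon\lambda)^{-1}\le1$. The Calderón–Vaillancourt theorem [Ma, Theorem 2.8.1] bounds the $L^2$ norm of an operator with amplitude in $C_b^\infty$ by the sup norms of finitely many derivatives of the amplitude. This proves the first claim.

The difference in the second claim has amplitude
$$
\sum_j(X_j'-X_j)\,\mathsf a(X,\Xi)\int_0^1\partial_{X_j}\mathsf b(X+w(X'-X),\Xi)\,dw.
$$
Integration by parts replaces $X_j'-X_j$ by $-i\partial_{\Xi_j}$, which gains the stated factor. Applying $\langle X-X'\rangle^{-2r}(1-\Delta_\Xi)^r$ to the amplitude leaves the operator unchanged and removes the polynomial growth. The same theorem now applies. ∎

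### 4.3 Proof of Proposition 5 in case (a)

We freeze time, as in the Tanabe–Sobolevskii method used in [KY], and work with $X=x$. Since $\varepsilon\partial_xH=\mathcal O(\varepsilon)$ and $q\ge r+1$, Lemma 6 gives, for $\mathsf a=\mathcal O(K)$,
$$
\|\operatorname{Op}(\mathsf a)\mathcal H-\operatorname{Op}(\mathsf aH)\|\le CK(\varepsilon\lambda)^{-1}\le CK\varepsilon^r.\tag{4.5}
$$

*Solvability.* Let $\zeta_0=-2i/\mu$, so that $|\zeta_0|\ge2M\varepsilon$. By (3.2), $(\zeta_0-H)^{-1}=\mathcal O(M^{-1}\varepsilon^{-r})$. At time $t_n'$, (4.3) and (4.5) give
$$
\|\operatorname{Op}((\zeta_0-H)^{-1})(\zeta_0-\mathcal H-Q^n)-I\|\le C/M.
$$
For large $M$, the operator $I-\frac k2P^n=\frac{i\mu}2(\zeta_0-\mathcal H-Q^n)$ is therefore bounded below, uniformly along the homotopy. By the method of continuity it is invertible.

*Powers of the frozen amplification matrix.* Let $\mathcal C=(1-\frac{i\mu}2H)^{-1}(1+\frac{i\mu}2H)$. A direct computation, followed by (3.2) and (4.4), gives for $|z|\ge R_0$
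$$
(z-\mathcal C)^{-1}=\frac1{z+1}+\frac4{i\mu(z+1)^2}(\zeta(z)-H)^{-1}=\mathcal O\Big(\frac{\varepsilon^{1-r}}{|z|-1}\Big).
$$
We follow the LeVeque–Trefethen proof of the Kreiss matrix theorem [LT]. For a scaled derivative $\mathcal D$,
$$
\mathcal D(\mathcal C^l)=-\frac1{2\pi i(l+1)}\oint z^{l+1}\,\partial_z\mathcal D(z-\mathcal C)^{-1}\,dz,\qquad|z|=R_0\Big(1+\frac1{l+1}\Big).
$$
The entries of $\mathcal D(z-\mathcal C)^{-1}$ are rational in $z$, with degree bounded in terms of $m$ and the order of $\mathcal D$. Spijker's lemma [S] states that $\oint|\varphi'||dz|\le2\pi N\max|\varphi|$ for a rational function $\varphi$ of degree $N$ with no pole on the circle. Hence
$$
\mathcal C^l=\mathcal O(\varepsilon^{1-r}R_0^l).
$$

*Summation by parts.* Fix $n$ and freeze $H$ at $t_n'$. Put $V_l=\operatorname{Op}(\mathcal C^l)$ and $\bar V_l=(V_l+V_{l+1})/2$. The identity $\mathcal C^{l+1}-\mathcal C^l=\frac{i\mu}2(\mathcal C^{l+1}+\mathcal C^l)H$ and (4.5) give
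$$
\|V_{l+1}-V_l-i\mu\bar V_l\mathcal H(t_n')\|\le C\mu\varepsilon R_0^l.
$$
Let $0\le j<n$ and $l=n-1-j$. Since $\kappa\le1$, $\delta^\kappa=\varepsilon^r$ and $\gamma\delta\ge1$,
$$
\|\mathcal H(t_j')+Q^j-\mathcal H(t_n')\|\le C\big(\varepsilon^r+((l+1)k)^\kappa\big)\le C\varepsilon^r(1+lk\gamma).
$$
Now use the identity
$$
V_lu^{j+1}-V_{l+1}u^j=\bar V_l(u^{j+1}-u^j)-(V_{l+1}-V_l)\bar u^j.
$$
Since $\mu\varepsilon=k\gamma/M$, its right side has norm at most $CM^{-1}k\gamma R_0^l(1+lk\gamma)\|\bar u^j\|$. Its left side sums over $j$ to $u^n-V_nu^0$. Therefore
$$
R_1^{-n}\|u^n\|\le C\varepsilon^{1-r}\|u^0\|+\frac CM\Big(\max_{j\le n}R_1^{-j}\|u^j\|\Big)\sum_{l\ge0}k\gamma(1+lk\gamma)\Big(\frac{R_0}{R_1}\Big)^l.
$$
The sum is at most $20$, because $R_0/R_1\le1-k\gamma/4$. For large $M$ we can take a maximum over the steps up to $n$ and absorb the last term. This gives $\|u^n\|\le C\varepsilon^{1-r}R_1^n\|u^0\|$, which implies (4.1).

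### 4.4 Proof of Proposition 5 in case (b)

We adapt Bronshtein's parametrix and the cofactor method to discrete time. Work on $L^2(\mathbb R^{1+d})$, with $X=(t,x)$. Put
$$
Sw(t)=R_1w(t+k),\qquad Y=(S+1)^{-1},\qquad Z=\zeta(S)=\frac2{i\mu}(1-2Y).
$$
The symbol of $S$ is $z=R_1e^{ik\xi_0}$, and that of $Z$ is $b_0=\zeta(z)$. We have $|z+1|\ge k\gamma$, so $\|Y\|\le(k\gamma)^{-1}$. Differentiating and using (4.4), we get
$$
\varepsilon\lambda\partial_{\xi_0}b_0=\mathcal O(|\operatorname{Im}b_0|),\qquad(z+1)^{-2}=\mathcal O\Big(\frac{|\operatorname{Im}b_0|}{M\varepsilon}\Big).\tag{4.6}
$$
Let $b=(b_0,\dots,b_d)$ and $p=\det(b_0-H)$. By (3.3), (2.1) and the chain rule,
$$
p=\mathcal O(|p|),\qquad p^{-1}=\mathcal O(|p|^{-1}),\qquad|p|\ge c\,\varepsilon^{r-1}(|\operatorname{Im}b_0|+\varepsilon|b|)|b|^{m-1}.\tag{4.7}
$$

*The scalar parametrix.* By (3.1), every scaled derivative of $p$ of order exactly $r$ in $X$ is bounded by $C\varepsilon^r|b|^m$. Taylor's formula and (4.7) give
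$$
|p(X',\Xi)|\le C|p(X,\Xi)|(1+|X-X'|_*)^r.
$$
Lemma 6 yields
$$
\|\operatorname{Op}(1/p)\operatorname{Op}'(p)-I\|\le C/M.\tag{4.8}
$$

*The cofactor identity.* Put $L_0=I$ and $L_j=-\tilde A_j$ for $j\ge1$. The adjugate of $\sum_{j=0}^db_jL_j$ has the form $\sum_{|\alpha|=m-1}b^\alpha F_\alpha(t,x)$, where the entries of $F_\alpha$ are polynomials in those of the $\tilde A_j$. Therefore
$$
\operatorname{Op}'(p)=\sum_\alpha b(D)^\alpha\Big(F_\alpha(Z-\mathcal H)+\sum_{j=0}^d[b_j(D),F_\alpha]L_j\Big).\tag{4.9}
$$
For $j\ge1$, the commutators have norm at most $C/\lambda$ by (4.2). For $j=0$, two uses of $[Y,F]=-Y[S,F]Y$ give
$$
[Z,F_\alpha]=\frac4{i\mu}Y^2\big([S,F_\alpha]+[S,[S,F_\alpha]]\,Y\big).
$$
By (3.1), $|\partial_tF_\alpha|\le C$ and $|\partial_t^2F_\alpha|\le C/\delta\le C\gamma$. Hence $\|[S,F_\alpha]\|\le Ck$ and $\|[S,[S,F_\alpha]]\|\le Ck^2\gamma$. It follows that
$$
[Z,F_\alpha]=Y^2E_\alpha,\qquad\|E_\alpha\|\le C/\lambda.
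$$

Since $\varepsilon\le|b_0|$, each $b_j$ is $\mathcal O(|b|)$. By (4.4), (4.6) and (4.7), the symbols $b^\alpha/p$ and $b^\alpha(z+1)^{-2}/p$ are both $\mathcal O(M^{-1}\varepsilon^{-r})$.

Apply $\operatorname{Op}(1/p)$ to (4.9). Composing a left-quantized operator on the right with a Fourier multiplier multiplies the symbols exactly. So (4.8) and Lemma 6 give
$$
\|w\|\le\frac CM\|w\|+\frac C{M\varepsilon^r}\big(\|(Z-\mathcal H)w\|+\lambda^{-1}\|w\|\big).
$$
Since $\lambda\varepsilon^r\ge1$, for large $M$ we obtain
$$
\|(Z-\mathcal H)w\|\ge cM\varepsilon^r\|w\|.\tag{4.10}
$$

*Passage to sequences.* For $(w^n)\in\ell^2(\mathbb Z;L^2)$, apply (4.10) to $\sum_n\eta^{-1/2}\mathbf 1_{[0,\eta]}(t-t_n')w^n$ and let $\eta\to0$. Since $\mathcal H(t)$ is uniformly continuous in norm, (4.10) also holds for sequences, with $(Sw)^n=R_1w^{n+1}$ and $(\mathcal Hw)^n=\mathcal H(t_n')w^n$. By (4.3), the operator $\mathcal L=Z-\mathcal H-Q$ satisfies
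$$
\|\mathcal Lw\|\ge\varepsilon^r\|w\|\tag{4.11}
$$
for large $M$, uniformly along the homotopy.

Let $\mathcal K_j$ be the subspace of sequences vanishing for $n<j$. The operator $Z=\frac2{i\mu}(1-S^{-1})(1+S^{-1})^{-1}$ is an automorphism of $\mathcal K_j$. By the method of continuity, so is $\mathcal L$, for every $j$. The operator induced by $\mathcal L$ on $\mathcal K_j/\mathcal K_{j+1}$ is $\frac2{i\mu}(I-\frac k2P^j)$, which is therefore invertible.

Next suppose $e^0=0$ and $e^{n+1}-e^n=kP^n\bar e^n+kf^n$, with $(f^n)\in\mathcal K_0$. Solve $(\mathcal Lw)^n=R_1^{-n}f^n/(i\lambda)$ in $\mathcal K_0$. Then $2Yw\in\mathcal K_1$, and the sequence $R_1^n(2Yw)^n$ solves the same recursion as $e^n$. The two sequences coincide, so $\bar e^n=R_1^nw^n$. By (4.11),
$$
\sum_nR_1^{-2n}\|\bar e^n\|^2\le(\lambda\varepsilon^r)^{-2}\sum_n\|f^n\|^2.\tag{4.12}
$$

*Initial data.* Define $v^0=u^0$ and $v^{n+1}-v^n=-\mu\bar v^n$. Then $\|v^{n+1}\|^2-\|v^n\|^2=-2\mu\|\bar v^n\|^2$, so $2\mu\sum\|\bar v^n\|^2\le\|u^0\|^2$.

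Apply (4.12) to $e=u-v$, whose source is $f^n=(P^n+\lambda)\bar v^n$. Since $\|P^n\|\le C\lambda$, we get
$$
\mu\sum_nR_1^{-2n}\|\bar u^n\|^2\le C\varepsilon^{-2r}\|u^0\|^2.
$$
Finally,
$$
\|u^{n+1}\|^2-\|u^n\|^2=2k\operatorname{Re}(P^n\bar u^n,\bar u^n)\le C\mu\|\bar u^n\|^2.
$$
Summing gives $\|u^n\|\le C\varepsilon^{-r}R_1^n\|u^0\|$. This completes the proof of Proposition 5. ∎

## 5. Proof of Theorem 1

Take $\tau_0=c_0/100$. Put $\eta=M$ if $s=s_*$, and $\eta=100\tau$ if $s<s_*$. Set $a=8M\eta$, which has the form stated in the theorem.

We apply Proposition 5 with $\varepsilon=\eta\lambda^{\rho-1}$. Since $\lambda\varepsilon^q=\eta^q\lambda^{1-q(1-\rho)}$, there is $\lambda_*\ge2$ such that, under (1.6), its hypotheses hold for all $\lambda_*\le\lambda\le1/h$. Take $h_0=1/(2\lambda_*)$.

Write $t=t_n-t_j$, $U^\lambda=U^\lambda_{n,j}$ and $\tau''=\tau'-at$. By Proposition 5 and Lemma 3,
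$$
\|e^{\phi(D)}U^\lambda e^{-\phi(D)}\|\le C\lambda^\nu e^{at\lambda^\rho/8}\qquad\text{if }\operatorname{Lip}\phi\le50\tau\lambda^{\rho-1}.\tag{5.1}
$$
Take for $\phi$ a multiple of a distance function, and use $at\le\tau$ and $\nu\le1$. For frequency sets $E,E'$ this gives
$$
\|\mathbf 1_E(D)U^\lambda\mathbf 1_{E'}(D)\|\le C\lambda\exp\big(\tau\lambda^\rho-50\tau\lambda^{\rho-1}\operatorname{dist}(E,E')\big).\tag{5.2}
$$
Both bounds also hold on every subinterval of $[t_j,t_n]$.

The operator $U^\lambda$ preserves functions with spectrum in $|\xi|\le2\lambda$ and is the identity on their orthogonal complement. So we may assume that $v$ has spectrum in $|\xi|\le2/h$.

Let $\lambda_i=2^{i-N}/h$ for $0\le i\le N$, with $N$ chosen so that $\lambda_*\le\lambda_0<2\lambda_*$. Split $v=\sum_{i=0}^Nv_i$ according to the frequency sets
$$
\{|\xi|\le\lambda_0/4\},\qquad\{\lambda_i/8<|\xi|\le\lambda_i/4\}\ \ (0<i<N),\qquad\{\lambda_N/8<|\xi|\le2\lambda_N\}.
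$$
Telescoping gives
$$
U^{1/h}v=\sum_{i=0}^NU^{\lambda_i}v_i+\sum_{i=0}^{N-1}(U^{2\lambda_i}-U^{\lambda_i})(v_0+\dots+v_i).\tag{5.3}
$$

*The first sum.* The term $i=0$ involves only bounded frequencies and is controlled by (5.2).

For $i\ge1$, write $U^{\lambda_i}v_i=w_i+w_i'$, where $w_i$ is the part with $|\xi|\ge\lambda_i/16$. Apply (5.1) with $\phi=\tau''\max(\langle\xi\rangle,\lambda_i/16)^\rho$. On the spectrum of $v_i$ we have $\lambda_i^\rho/8\le\langle\xi\rangle^\rho$. On the spectra of $v_i$ and $w_i$, $\langle\xi\rangle$ is comparable to $\lambda_i$. Therefore
$$
\|w_i\|_{\tau'',\sigma}\le C\|v_i\|_{\tau',\sigma+\nu}.
$$
The spectra of the $w_i$ have bounded overlap, so $\|\sum w_i\|_{\tau'',\sigma}\le C\|v\|_{\tau',\sigma+\nu}$.

The spectra of $w_i'$ and $v_i$ are at distance at least $\lambda_i/16$. By (5.2),
$$
\|w_i'\|_{\tau'',\sigma}\le C\lambda_i^Ce^{-\tau\lambda_i^\rho}\|v\|_{\tau',\sigma+\nu}.
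$$
This is summable in $i$.

*The second sum.* Let $\lambda=\lambda_i$ and $w=v_0+\dots+v_i$, which has spectrum in $|\xi|\le\lambda/4$. Put $u^l=U^\lambda_{l,j}w$. The sequence $(U^{2\lambda}_{l,j}-U^\lambda_{l,j})w$ solves the scheme with cutoff $2\lambda$, zero data, and source $(G_{2\lambda}-G_\lambda)(t_l')\bar u^l$.

By (5.2), the part of $\bar u^l$ with $|\xi|>\lambda/2$ has norm at most $C\lambda e^{-11\tau\lambda^\rho}\|w\|$. On the remaining part, $G_{2\lambda}-G_\lambda$ acts as $(\chi_{2\lambda}-\chi_\lambda)G$. There each coefficient $F$ may be replaced by $F-F^{\lambda/5}$, because $\lambda/2+2\lambda/5<\lambda$. By Lemma 2(1) and $c_0\ge100\tau$, the whole source has norm at most $C\lambda^2e^{-11\tau\lambda^\rho}\|w\|$.

Formula (1.3), with (5.2) for the cutoff $2\lambda$, now gives
$$
\|(U^{2\lambda}-U^\lambda)w\|\le C\lambda^3e^{-9\tau\lambda^\rho}\|w\|.
$$
This function has spectrum in $|\xi|\le4\lambda$. Hence
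$$
\|(U^{2\lambda}-U^\lambda)w\|_{\tau'',\sigma}\le C\lambda^Ce^{-4\tau\lambda^\rho}\|v\|_{\tau',\sigma+\nu}.
$$
This is also summable in $i$, and (1.7) follows. ∎

## 6. Proof of Theorem 2

*Stability on $[0,T]$.* There is $\tau_1\in(0,\tau)$ such that, under (1.6) with $h_0$ small,
$$
\|U^{1/h}_{n,j}v\|_{\tau_1,0}\le C\|v\|_{\tau,0}\qquad(0\le t_n-t_j\le T).\tag{6.1}
$$
If $s=s_*$, Theorem 1 gives this with $\tau_1=\tau/2$ whenever $T\le\tau/(4a_0)$. If $s<s_*$, Theorem 1 shows that halving the radius suffices for any time interval of length at most $1/(4a_0)$. Apply it finitely many times, with radii $\tau,\tau/2,\dots$. The restriction $ak\le h^{1/s}$ only weakens as the radius decreases.

In both cases, (6.1) also holds with $(\tau,\tau_1)$ replaced by $(\tau_1/2,\tau_2)$, for some $\tau_2>0$.

*Existence.* Fix $\lambda=1/h$ and let $k\to0$. The scheme converges to the solution $u_\lambda$ of
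$$
u_\lambda'=G_\lambda u_\lambda+\chi_\lambda f,\qquad u_\lambda(0)=\chi_\lambda g,
$$
since the generator is bounded and norm continuous in $t$. By (1.3) and (6.1), the $u_\lambda$ are bounded in $L^\infty([0,T];X_{\tau_1,0})$. A weak-$*$ limit $u$ as $\lambda\to\infty$ solves (1.1). By the equation and Lemma 2(3), $u$ is Lipschitz with values in $X_{\tau_1,-1}$, and $u'\in\mathrm{Lip}^\ell([0,T];X_{\tau_1,-3})$.

*Error.* Put $\tilde u^n=(u(t_n)+u(t_{n+1}))/2$. The error $u(t_n)-u^n$ solves (1.2) with data $(1-\chi_\lambda)g$ and source
$$
\Big(\frac{u(t_{n+1})-u(t_n)}k-u'(t_n')\Big)+G(t_n')\big(u(t_n')-\tilde u^n\big)+(G-G_\lambda)(t_n')\tilde u^n+(1-\chi_\lambda)f(t_n').
$$
By Taylor's formula, the first two terms are $O(k^\ell)$ in $X_{\tau_1/2,0}$. For $\ell>1$ this uses that $t_n'$ is the midpoint.

Since $G-G_\lambda=(1-\chi_\lambda)G+\chi_\lambda G(1-\chi_\lambda)$, the last two terms and the data are $O(e^{-c\lambda^\rho})$ in $X_{\tau_1/2,0}$. Formula (1.3) and the second version of (6.1) give the error bound.

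*Uniqueness.* The error argument applies to any solution in $C([0,T];X_{\tau',0})$, on time intervals of a fixed length depending on $\tau'$. A solution with zero data and zero source therefore vanishes on each such interval in turn. ∎

## 7. Proof of Theorem 3

All examples have $d=1$ and coefficients independent of $x$. Let $\Phi(t,\xi)$ be the fundamental matrix of $v'=(i\xi A(t)+B)v$. As $h,k\to0$, the multiplier of the scheme converges to $\Phi$, locally uniformly in $\xi$. So if the scheme is not $s$-unstable, there are $T,C>0$ with
$$
|\Phi(t,\xi)|\le Ce^{C|\xi|^{1/s}}\qquad(0\le t\le T).\tag{7.1}
$$
Let $J$ be the $m\times m$ matrix with ones on the superdiagonal and zeros elsewhere. Let $E$ be the matrix unit in position $(m,1)$.

*Part 2.* Take $m=r$, $A=J$ and $B=i^{1-r}E$. For $\xi>0$, the matrix $i\xi J+B$ has the eigenvalue $\xi^{(r-1)/r}$. This contradicts (7.1) when $s>r/(r-1)$. If $k\ge2h^{(r-1)/r}$, the eigenvalue equals $2/k$ at some $\xi\in(0,1/h]$. Then $I-\frac k2G_{1/h}$ is not invertible on $L^2$.

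*Part 3.* Take $m=r$, $A=J$ and $B=0$. At $t=\xi^{-\rho}$ we have $|\Phi(t,\xi)|\ge c\,\xi^{(r-1)(1-\rho)}$. An estimate (1.7) with loss $\nu'$ would give $|\Phi(t,\xi)|\le C\xi^{\nu'}$ there for large $\xi$. Hence $\nu'\ge\nu$.

*Part 1.* We use parametric resonance, in the spirit of [CJS]. Let $m=\max(r,2)$ and $B=0$. Put
$$
\Lambda=\operatorname{diag}(0,1,3,5,\dots),\qquad F(z)=\Lambda+J+2\eta\cos z\,E,\qquad\pi_0(\zeta)=\det(\zeta-\Lambda).
$$
The characteristic polynomial of $F(z)$ is $\pi_0(\zeta)-2\eta\cos z$. For small $\eta>0$ and real $z$, its roots are real and uniformly separated.

Let $(E_{il})$ be the matrix of $E$ in an eigenbasis of $\Lambda+J$. First-order perturbation of the roots gives $E_{11}=1/\pi_0'(0)$ and $E_{22}=1/\pi_0'(1)$. Since $E$ has rank one, $E_{12}E_{21}=E_{11}E_{22}<0$.

Only the first two diagonal entries of $\Lambda$ differ by $1$. So the monodromy matrix of $v'=iF(z)v$ over $[0,2\pi]$ is
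$$
I+2\pi i\eta V+O(\eta^2),
$$
where the only nonzero entries of $V$ are $V_{12}=E_{12}$ and $V_{21}=E_{21}$. The matrix $iV$ has a simple positive eigenvalue. Fix $\eta$ so small that the monodromy has spectral radius greater than $1$.

For $r=1$ put $F_\varepsilon=\varepsilon F$. For $r\ge2$ put
$$
F_\varepsilon(z)=J+\varepsilon\Lambda+2\eta\varepsilon^r\cos z\,E.
$$
For $\varepsilon>0$, this is conjugate to $\varepsilon F(z)$ by $\operatorname{diag}(1,\varepsilon,\dots,\varepsilon^{r-1})$.

Choose $\psi\in C_c^\infty((1,2))$ with $0\le\psi\le1$ and $\psi=1$ on $[\frac54,\frac74]$. For $j\ge1$ put $\varepsilon_j=2^{-j^2}$ and $\omega_j=\varepsilon_j^{-r/\kappa}\ge2^j$. Define
$$
A(t)=F_{\varepsilon_j\psi(2^jt)}(\omega_jt)\quad\text{on }[2^{-j},2^{1-j}],\qquad A(t)=F_0\quad\text{elsewhere}.
$$
The non-oscillating terms sum to a smooth function. The oscillating terms have disjoint supports, and the $l$-th derivative of the $j$-th one is $O(\omega_j^{l-\kappa})$ for $l=0,1,2$. Hence $A\in\mathrm{Lip}^\kappa$.

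The spectrum of $A(t)$ is real. If $r\ge2$, then $m=r$, so (1.4) and (1.5) hold. If $r=1$, then $A$ is uniformly diagonalizable, so (1.4) holds.

Take $\xi_j=\omega_j/\varepsilon_j=2^{qj^2}$, so that $\omega_j=\xi_j^{1/s_*}$. Where $\psi(2^jt)=1$, the equation $v'=i\xi_jA(t)v$ is conjugate to $v'=i\omega_jF(\omega_jt)v$. For large $j$, this interval lies in $[0,T]$ and contains at least $c2^{-j}\omega_j$ full periods. Hence there are $t',t''\in[0,T]$ with
$$
|\Phi(t'',\xi_j)\Phi(t',\xi_j)^{-1}|\ge\exp\big(c2^{-j}\xi_j^{1/s_*}\big).
$$
The trace of $A$ is real, so $|\det\Phi|=1$ and $|\Phi^{-1}|\le|\Phi|^{m-1}$. By (7.1), the left side would be at most $C\exp(C\xi_j^{1/s})$. For $s>s_*$ this is impossible as $j\to\infty$. ∎
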